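\documentclass[12pt,english]{smfart}

\usepackage{smfthm}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\projlim}{\varprojlim}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\eps}{\varepsilon}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\gal}{\mathcal{G}_{\Qp}}
\newcommand{\weil}{\mathcal{W}_{\Qp}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dpar}[1]{(\!( #1 )\!)}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\newcommand{\pmat}[1]{\begin{pmatrix} #1 \end{pmatrix}}


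\title[Periodic vectors and representations of the Borel subgroup]{Periodic vectors and modular representations of the Borel subgroup of $\mathrm{GL}_2(\mathbf{Q}_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{11F; 11S; 22E}

\keywords{Borel subgroup; smooth representation; $(\phi,\Gamma)$-module; Colmez's functor; Weil group}

\begin{document}

\begin{abstract}
Berger and Vienney proved that, over a finite or algebraically closed field of characteristic $p$, Colmez's functor produces all the infinite dimensional smooth irreducible representations of $\B_2(\Qp)$ with a central character. We give a short and elementary proof. Applying the pigeonhole principle to multiplication by $p$ on a circle, we find in such a representation a vector that satisfies a relation $X^m F^n v = cv$, and we read the $(\phi,\Gamma)$-module off this relation.

The same argument classifies the irreducible $(\phi,\Gamma)$-modules with coefficients in an algebraically closed field.
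\end{abstract}

\maketitle

\tableofcontents

\setlength{\baselineskip}{18pt}

\section*{Introduction}

Let $E$ be a field of characteristic $p$ and let $\B_2(\Qp)$ be the group of upper triangular matrices in $\GL_2(\Qp)$. A basic tool of the $p$-adic local Langlands correspondence is a construction of Colmez \cite{PCmir}, which turns a Galois representation $V$ and a smooth character $\chi$ of $\Qp^\times$ into a smooth representation $\Omega_\chi(V)$ of $\B_2(\Qp)$, the dual of $\projlim_\psi \D(V)^\natural$. The purpose of this article is to give a short proof of the following two theorems of Berger and Vienney \cite{BV} (for the first one, see also \cite{MV}).

\begin{enonce*}{Theorem A}
Suppose that $E$ is finite. Every smooth irreducible $E$-linear representation of $\B_2(\Qp)$ of infinite dimension, with central character $\chi$, is isomorphic to $\Omega_\chi(V)$ for some irreducible $E$-linear representation $V$ of $\Gal(\Qpbar/\Qp)$.
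\end{enonce*}

\begin{enonce*}{Theorem A'}
Suppose that $E$ is algebraically closed. Every smooth irreducible $E$-linear representation of $\B_2(\Qp)$ of infinite dimension, with central character $\chi$, is isomorphic to $\Omega_\chi(V)$ for some irreducible $E$-linear representation $V$ of the Weil group of $\Qp$.
\end{enonce*}

The idea is as follows. Such a representation is a torsion $E\dcroc{X}$-module, with an operator $F$ such that $FX=X^pF$. To each eigenvector of $\B_2(\Zp)$ we attach a point of the circle $\RR/(p-1)\ZZ$. The points coming from a suitable submodule form a finite set that is stable under multiplication by $p$, so that one of them is periodic. This yields a vector $v \neq 0$ with $X^m F^n v = cv$. The same relation defines an explicit $(\phi,\Gamma)$-module, which therefore maps to the representation. Both theorems follow by transposing this map.

The proof in \cite{BV} uses a presentation by compact induction, Emerton's finiteness theorem \cite{ME}, the duality theory of linearly compact spaces, and Colmez's description of the closed subrepresentations of $\projlim_\psi \M$. We use none of these: from the theory of $(\phi,\Gamma)$-modules we quote only what is needed to define $\Omega_\chi(V)$. For theorem A', the proof in \cite{BV} also requires the result below, which is obtained there from the slope factorization of twisted polynomials, the field of norms and Galois descent. We do not need it, but we show in \S \ref{secweil} that it too follows from the existence of periodic vectors.

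\begin{enonce*}{Theorem B}
Suppose that $E$ is algebraically closed. The map $V \mapsto \D(V)$ is a bijection from the isomorphism classes of irreducible $E$-linear representations of the Weil group of $\Qp$ to those of irreducible $(\phi,\Gamma)$-modules over $E\dpar{X}$.
\end{enonce*}

Several of our ingredients come from earlier work. The idea of dualizing a subspace stable under $X$, $F$ and $\Gamma$ is due to Colmez \cite{PCpgm}, and is developed in \cite{ME}, \cite{SV} and \cite{BV}. Proposition \ref{finite} is the finiteness step of \cite{BV}, with a dimension count in place of Emerton's theorem. The residue pairing of \S \ref{secpg} and the lattice $\D^+$ of \S \ref{secweil} are those of \cite{PCmir}. A form of the operation $v \mapsto X^m F v$ occurs in lemma 4.1 of Pa\v{s}k\=unas' \cite{VP}. Cycles of such operations have been used to compute $(\phi,\Gamma)$-modules by Breuil \cite{CB}, by Gro{\ss}e-Kl\"onne (the standard cyclic modules of \cite{GK}) and by Herzig (see \cite{RW}). In those works the cycle is either given, or supplied by a larger group or a Hecke algebra. Our point is that a cycle always exists, and that finding it replaces the theory of slopes. Finally, orbits of rational numbers under multiplication by $p$ also appear in Caruso's classification \cite{XC} of simple $\phi$-modules.

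\subsection*{Notation}
From now on, $E$ is a discrete field of characteristic $p$ that is finite or algebraically closed. We put $A=E\dcroc{X}$ and $K=E\dpar{X}$, with valuation $\val$. If $W$ is an $E$-vector space, then $W^*$ is its algebraic dual. If $S$ is an $A$-module, then $S[X^k]$ is the kernel of $X^k$ on $S$. The Galois and Weil groups of $\Qp$ are $\gal$ and $\weil$, and their representations are continuous and finite dimensional. The group $\B=\B_2(\Qp)$ is generated by its center and the matrices
\[ F = \pmat{1 & 0 \\ 0 & p^{-1}}, \qquad [a] = \pmat{1 & 0 \\ 0 & a^{-1}}, \qquad u(z) = \pmat{1 & z \\ 0 & 1}, \]
with $a \in \Zp^\times$ and $z \in \Qp$. We have $Fu(z)=u(pz)F$ and $[a]u(z)=u(az)[a]$. The matrices $[a]$ form a group $\Gamma \simeq \Zp^\times$. When $a$ is used as a scalar, it is reduced modulo $p$.

\section{$(\phi,\Gamma)$-modules and residues}\label{secpg}

In this section, we write down a family of $(\phi,\Gamma)$-modules and compute their duals.

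We let $\phi$ and $[a]$ act $E$-linearly on $K$, by the substitutions $X \mapsto X^p$ and $X \mapsto (1+X)^a-1$. A $(\phi,\Gamma)$-module is a finite dimensional $K$-vector space $\D$ with a semilinear map $\phi$ whose image spans $\D$, and a commuting continuous semilinear action of $\Gamma$. A lattice of $\D$ is a finitely generated $A$-submodule that spans $\D$. Each $y \in \D$ is uniquely of the form $\sum_{j=0}^{p-1} (1+X)^j \phi(y_j)$, and one puts $\psi(y)=y_0$. We then have $\psi(\phi(f)y)=f\psi(y)$ for $f \in K$, and
\begin{equation}\label{expand}
y = \sum_{j=0}^{p-1} (1+X)^j \phi\bigl(\psi((1+X)^{-j}y)\bigr).
\end{equation}

Let $\TT$ be the circle $\RR/(p-1)\ZZ$. An integer $n \geq 1$ is a \emph{period} of $\theta \in \RR$ if $p^n\theta=\theta$ in $\TT$. In this case $\theta$ is a rational number that lies in $\Zp$, and its \emph{orbit} $\{p^j\theta\}_{j \geq 0} \subset \TT$ has as many elements as the least period. Put $f_a = aX/[a](X) \in 1+X\Fp\dcroc{X}$.

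\begin{defi}\label{defd}
If $n$ is a period of $\theta$ and $c \in E^\times$, then $\D_n(\theta,c)$ is the $(\phi,\Gamma)$-module with basis $e,\phi(e),\hdots,\phi^{n-1}(e)$, where
\[ \phi^n(e) = c X^{-(p^n-1)\theta} e \qquad\text{and}\qquad [a](\phi^j(e)) = f_a^{p^j\theta} \phi^j(e). \]
\end{defi}

The two actions commute because $p-1$ divides $(p^n-1)\theta$. Replacing $e$ by $X^{1-p}e$ or by $\phi(e)$ changes $\theta$ into $\theta+p-1$ or $p\theta$. Hence $\D_n(\theta,c)$ depends on $\theta$ only through its orbit. Note also that $\theta$ and $1-\theta$ have the same periods.

\begin{lemm}\label{dual}
There is an $E$-bilinear form $\{\cdot,\cdot\}$ on $\D_n(\theta,c) \times \D_n(1-\theta,c^{-1})$ such that
\begin{enumerate}
\item $\{fx,y\}=\{x,fy\}$ for $f \in K$, $\{\phi(x),y\}=\{x,\psi(y)\}$ and $\{[a]x,[a]y\}=\{x,y\}$;
\item if $L$ is a lattice of $\D_n(\theta,c)$, then its orthogonal $L^\perp$ is a lattice, and the map $L^\perp \to (\D_n(\theta,c)/L)^*$ is bijective.
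\end{enumerate}
\end{lemm}

\begin{proof}
Let $\res(f)$ be the residue of $f\,dX/(1+X)$. Residues are invariant under change of variable, so that $\res(a \cdot [a](f))=\res(f)$. We also have $\res(\psi(f))=\res(f)$. Indeed, both sides vanish on $A$, and they agree on negative powers of $X$ because $\res(X^k)=(-1)^{k+1}$ for $k<0$ and $\psi(X^{pk+j})=(-1)^jX^k$ for $0 \leq j<p$.

Let $e$ and $e'$ be the generators of the two modules. Define a perfect $K$-bilinear pairing by $\langle \phi^i(e),\phi^j(e') \rangle = \delta_{ij}X^{-p^j}$ for $0 \leq i,j<n$. Definition \ref{defd} gives
\[ \langle [a]x,[a]y \rangle = a \cdot [a](\langle x,y \rangle) \qquad\text{and}\qquad \langle \phi(x),\phi(y) \rangle = \phi(\langle x,y \rangle), \]
and the second formula implies that $\psi(\langle \phi(x),y \rangle) = \langle x,\psi(y) \rangle$. Therefore $\{x,y\}=\res(\langle x,y \rangle)$ satisfies (1). Using a basis of $L$ and the dual basis, we reduce (2) to the case of the lattice $A \subset K$ and the form $\res(fg)$. This case is clear, since $\res(X^{-k-1}g)$ is the coefficient of $X^k$ in $g/(1+X)$.
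\end{proof}

\section{The representations $\Omega_\chi(V)$}\label{secom}

This section contains the definitions that enter the statements of the theorems. The normalizations are those of \cite{BV}.

If $E$ is finite, then $V \mapsto \D(V)$ is Fontaine's equivalence of categories between $E$-linear representations of $\gal$ and $(\phi,\Gamma)$-modules (see \cite{JMF}).

If $E$ is algebraically closed, then $\D(V)$ is defined by a formula, using the standard list of irreducible representations of $\weil$ (see \S 1 of \cite{JPS} and \S 2.1 of \cite{LB}). Wild inertia is a normal pro-$p$-group, so it acts trivially on such a representation $V$, and by Clifford theory $V$ is induced from a tame character of the Weil group of an unramified extension. Thus $V=\ind(\omega_n^h) \otimes \mu_\lambda$, where $\lambda \in E^\times$ and $h$ is not divisible by $(p^n-1)/(p^d-1)$ for any proper divisor $d$ of $n$. Here $\omega_n$ is a fundamental character of level $n$, and $\mu_\lambda$ is the unramified character that sends a geometric Frobenius to $\lambda$. All these representations are irreducible, and $V$ is determined by its restriction $\oplus_{j=0}^{n-1} \omega_n^{p^jh}$ to inertia and its determinant $\omega_1^h\mu_\lambda^n$. By definition,
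\begin{equation}\label{dofv}
\D(V) = \D_n(\theta,c), \qquad\text{where}\quad \theta = \frac{h(p-1)}{p^n-1} \quad\text{and}\quad c=(-1)^{n-1}\lambda^n.
\end{equation}
The condition on $h$ says that $n$ is the least period of $\theta$. The modules $\D(V)$ are therefore exactly the $\D_n(\theta,c)$ in which $n$ is the least period of $\theta$, and giving $V$ amounts to giving $c$ and the orbit of $\theta$.

If $\D$ is a $(\phi,\Gamma)$-module, then $\D^\natural$ is its smallest lattice stable under $\psi$ and $\Gamma$ (see \S II.5 of \cite{PCmir}; our proof exhibits this lattice in the cases that we need). Let $\projlim_\psi \D^\natural$ be the space of sequences $(y_i)_{i \in \ZZ}$ in $\D^\natural$ with $\psi(y_{i+1})=y_i$, topologized by the product of the $X$-adic topologies. The center of $\B$ acts on it by $\chi^{-1}$, and the other generators by
\begin{equation}\label{action}
(Fy)_i = y_{i+1}, \qquad ([a]y)_i = [a](y_i), \qquad (u(z)y)_i = (1+X)^{p^iz}y_i \quad\text{if $p^iz \in \Zp$.}
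\end{equation}
The representation $\Omega_\chi(V)$ is the continuous dual of $\projlim_\psi \D(V)^\natural$.

\section{Periodic vectors}\label{secper}

In this section, we construct maps from the modules $\D_n(\theta,c)$ to torsion modules.

By an \emph{$(F,\Gamma)$-module} we mean a torsion $A$-module $S$ with a $\phi$-semilinear map $F$, and a commuting semilinear action of $\Gamma$ whose stabilizers are open. Its submodules are understood to be stable under $A$, $F$ and $\Gamma$. If $v \in S$, then $\dim_E Av$ is the least $m \geq 0$ such that $X^mv=0$. Since $FX^m=X^{pm}F$, we have $\dim_E AFv \leq p \dim_E Av$, so that the limit
\[ \ell(v) = \lim_{k \to +\infty} p^{-k} \dim_E AF^kv \]
exists. For $v,w \in S$ and $f \in A$, the definition gives $\ell([a]v)=\ell(v)$ and
\begin{equation}\label{ell}
\ell(v+w) \leq \max(\ell(v),\ell(w)), \quad \ell(Fv)=p\,\ell(v), \quad \ell(fv)=\max(\ell(v)-\val(f),0).
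\end{equation}
We say that $S$ is \emph{normed} if $\ell(v)>0$ for all $v \neq 0$. In this case, $Xv=0$ if and only if $\ell(v) \leq 1$.

\begin{defi}
A \emph{weight vector}, of weight $t \in \ZZ$, is a non-zero $v \in S[X]$ such that $[a]v=a^tv$ for all $a \in \Zp^\times$. Its \emph{angle} is the image of $\ell(v)+t$ in $\TT$. We write $\Theta(S)$ for the set of angles of the weight vectors of $S$.
\end{defi}

If $S \neq 0$, then weight vectors exist: the pro-$p$-group $1+p\Zp$ has non-zero invariants in $S[X]$, and the action of $\Fp^\times$ on them is diagonalizable. Since $[a](X) \equiv aX \bmod X^2$,
\begin{equation}\label{weight}
\text{if $v$ has weight $t$ and $w=X^mF^nv$ lies in $S[X]$, then $[a]w=a^{t+m}w$.}
\end{equation}

\begin{lemm}\label{angles}
If $S$ is normed, then $\Theta(S)$ is stable under multiplication by $p$ and has at most $\dim S[X]$ elements.
\end{lemm}

\begin{proof}
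Let $v$ be a vector of weight $t$, and let $m \geq 0$ be the integer such that $0<p\,\ell(v)-m \leq 1$. By \eqref{ell} and \eqref{weight}, $X^mFv$ is a weight vector. Its angle is $(p\,\ell(v)-m)+(t+m)$, which equals $p(\ell(v)+t)$ in $\TT$.

Eigenspaces of $\Gamma$ are in direct sum, and non-zero vectors with distinct values of $\ell$ are linearly independent by \eqref{ell}. Hence weight vectors with distinct angles are linearly independent.
\end{proof}

\begin{theo}\label{periodic}
Let $S \neq 0$ be a normed $(F,\Gamma)$-module such that $S[X]$ is finite dimensional. For some $n$, $\theta$ and $c$, there is a non-zero $A$-linear and $\Gamma$-equivariant map $\pi : \D_n(\theta,c) \to S$ such that $\pi \circ \phi = F \circ \pi$.

If $E$ is algebraically closed, then we can arrange that $n$ is the least period of $\theta$ and that $n \leq \dim S[X]$.
\end{theo}

\begin{proof}
By lemma \ref{angles}, the finite non-empty set $\Theta(S)$ contains a periodic point, with least period $n \leq \dim S[X]$. It is the angle of a vector $v_0$ of some weight $t$. Put $s=\ell(v_0)$, so that $0<s \leq 1$, and $\theta=s+t$. Then $m=(p^n-1)s=(p^n-1)\theta-(p^n-1)t$ is a positive integer divisible by $p-1$. Let $U=X^mF^n$ and
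\[ W = \{ v \in S \text{ such that $\ell(v) \leq s$ and $[a]v=a^tv$ for all $a$} \} \subset S[X]. \]
We have $\ell(Uv)=\max(s+p^n(\ell(v)-s),0)$. Together with \eqref{weight}, this shows that $U(W) \subset W$. It also shows that $\ell(U^kv_0)=s$ for all $k$, so that $U$ is not nilpotent on $W$.

If $E$ is algebraically closed, then $U$ has an eigenvalue $c \neq 0$ on $W$. If $E$ is finite, then $W$ is a finite set, so some power $U^k=X^{(p^{kn}-1)s}F^{kn}$ with $k \geq 1$ has the eigenvalue $c=1$; we then replace $n$ by $kn$, and $m$ accordingly. In both cases, we obtain a vector $v$ of weight $t$ such that
\[ X^mF^nv=cv. \]

The element $\eps=X^te$ of $\D_n(\theta,c)$ satisfies the same relation, $X^m\phi^n(\eps)=c\eps$. For all $i \geq 0$, we therefore have
\[ \phi^i(\eps)=c^{-1}X^{p^im}\phi^{i+n}(\eps) \qquad\text{and}\qquad F^iv=c^{-1}X^{p^im}F^{i+n}v. \]
Since $m>0$, the line $K\phi^j(e)$ is the increasing union of the free modules $A\phi^i(\eps)$ with $i \equiv j \bmod n$. The two formulas show that the maps $f\phi^i(\eps) \mapsto fF^iv$ on these modules are compatible. They define an $A$-linear map $\pi : \D_n(\theta,c) \to S$, with $\pi(\eps)=v$ and $\pi \circ \phi=F \circ \pi$. Finally, $[a]\eps \in (a^t+XA)\eps$ and $Xv=0$, so that $\pi([a]\eps)=a^tv=[a]\pi(\eps)$. As $\eps$ generates $\D_n(\theta,c)$ under $A$ and $\phi$, the map $\pi$ commutes with $\Gamma$.
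\end{proof}

\section{Irreducible representations of $\B_2(\Qp)$}\label{secb}

In this section, we prove theorems A and A'. We fix a smooth irreducible representation $\Pi$ of $\B$, of infinite dimension and with central character $\chi$.

We make $\Pi$ into an $(F,\Gamma)$-module by letting $(1+X)^z$ act as $u(-z)$ for $z \in \Zp$. The sign is chosen so that the transpose of $(1+X)^z$ is the action of $u(z)$ on $\Pi^*$. If $S$ is any non-zero submodule of $\Pi$, then
\begin{equation}\label{union}
\Pi = \bigcup_{i \geq 0} F^{-i}S.
\end{equation}
Indeed, this increasing union is stable under the center, $\Gamma$ and $F^{\pm 1}$, and also under $u(\Qp)$ because $u(z)F^{-i}=F^{-i}u(p^iz)$.

\begin{lemm}\label{normed}
The $(F,\Gamma)$-module $\Pi$ is normed.
\end{lemm}

\begin{proof}
The vectors with $\ell(v)=0$ form a submodule that is stable under $F^{-1}$. Suppose that it is non-zero, and hence equal to $\Pi$ by \eqref{union}. For every $v \in \Pi$, we then have $F^kXv=X^{p^k}F^kv=0$ for $k \gg 0$, so that $Xv=0$. Thus $u(\Zp)$ acts trivially, and by conjugation so does $u(\Qp)$. If $v$ is a weight vector, then \eqref{union} applied to $E[F]v$ shows that $\Gamma$ acts on $\Pi$ by scalars. Therefore $\Pi$ is a simple $E[F,F^{-1}]$-module. Such a module is finite dimensional, a contradiction.
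\end{proof}

\begin{prop}\label{finite}
There is a simple submodule $S$ of $\Pi$ such that $S[X]$ is finite dimensional.
\end{prop}

\begin{proof}
Let $v$ be a weight vector, let $R_j=\sum_{i=0}^j AF^iv$ and let $R=\cup_{j \geq 0} R_j$. Both $R$ and $XR$ are submodules of $\Pi$, and $XR \neq 0$ because $\ell(F^iv)>1$ for $i \gg 0$. By \eqref{union}, there are integers $0 \leq k \leq d$ such that $F^kv \in XR_d$. It follows that $F^{k+i}v \in XR_{d+i}$ for all $i \geq 0$. If $j \geq d$, then among the $j+1$ vectors $v,Fv,\hdots,F^jv$ that span $R_j/XR_j$, at least $j-d+1$ are therefore zero. As $R_j$ is finite dimensional over $E$,
\[ \dim R_j[X] = \dim R_j/XR_j \leq d. \]
This holds for all $j \geq d$, so that $\dim R[X] \leq d$.

Now choose a non-zero submodule $R'$ of $\Pi$ with $\dim R'[X]$ minimal, and let $S$ be the submodule generated by $R'[X]$. By minimality, every non-zero submodule of $S$ contains $R'[X]$. Hence $S$ is simple.
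\end{proof}

\begin{proof}[Proof of theorems A and A']
Take $S$ as in proposition \ref{finite}, and $\pi : \D_n(\theta,c) \to S$ as in theorem \ref{periodic}. The map $\pi$ is onto because $S$ is simple, and its kernel contains a lattice because $S$ is torsion. Lemma \ref{dual} therefore identifies $S^*$ with the finitely generated $A$-submodule $\M=(\ker \pi)^\perp$ of $\D_n(1-\theta,c^{-1})$. This submodule is stable under $\psi$ and $\Gamma$, and the operators $f \in A$, $\psi$ and $[a]$ on $\M$ are the transposes of $f$, $F$ and $[a]^{-1}$ on $S$. In particular,
\begin{equation}\label{modx}
\M/X^k\M = S[X^k]^* \qquad\text{for all $k \geq 1$.}
\end{equation}

Let $\N \neq \M$ be an $A$-submodule of $\M$ that is stable under $\psi$ and $\Gamma$. By Nakayama's lemma and \eqref{modx}, $\N$ kills a non-zero vector of $S[X]$. The vectors killed by $\N$ form a submodule of the simple module $S$, so that $\N=0$.

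Let $\D$ be the $K$-span of $\M$. It is stable under $\psi$ and $\Gamma$. By \eqref{expand}, it is contained in the $K$-span of $\phi(\D)$, and hence equal to it for reasons of dimension. Thus $\D$ is a $(\phi,\Gamma)$-module. Any non-zero $A$-submodule of $\D$ that is stable under $\psi$ and $\Gamma$ has non-zero intersection with $\M$, and so contains $\M$ by the previous paragraph. Applied to lattices, this shows that $\M=\D^\natural$. Applied to sub-$(\phi,\Gamma)$-modules, it shows that $\D$ is irreducible.

If $E$ is finite, then $\D \simeq \D(V)$ for an irreducible representation $V$ of $\gal$, by Fontaine's equivalence. If $E$ is algebraically closed, then $\dim_K \D=\dim S[X] \geq n$ by \eqref{modx}, so that $\D=\D_n(1-\theta,c^{-1})$. Since $n$ is the least period of $1-\theta$, we have $\D=\D(V)$ for an irreducible representation $V$ of $\weil$, by \eqref{dofv}.

For $\mu \in \Pi^*$ and $i \in \ZZ$, let $\mu_i \in \M$ be the linear form $v \mapsto \mu(F^{-i}v)$ on $S$. By \eqref{union}, the map $\mu \mapsto (\mu_i)_i$ is a bijection from $\Pi^*$ to $\projlim_\psi \M=\projlim_\psi \D(V)^\natural$. It carries the contragredient action of $\B$ to the action \eqref{action}. This is immediate for the center, $F$ and $\Gamma$, and if $p^iz \in \Zp$, then
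\[ (u(z)\mu)_i(v) = \mu(F^{-i}u(-p^iz)v) = \mu_i((1+X)^{p^iz}v). \]
By \eqref{modx}, the condition $\mu_i \in X^k\M$ means that $\mu$ vanishes on $F^{-i}S[X^k]$. These spaces are finite dimensional and their union is $\Pi$. A linear form on $\projlim_\psi \M=\Pi^*$ is therefore continuous if and only if it factors through $W^*$ for some finite dimensional $W \subset \Pi$, that is, if and only if it is the evaluation at a vector of $\Pi$. Hence $\Pi \simeq \Omega_\chi(V)$.
\end{proof}

\section{Irreducible $(\phi,\Gamma)$-modules}\label{secweil}

In this section, $E$ is algebraically closed, and we deduce theorem B from \S \ref{secper}.

Let $\D$ be a $(\phi,\Gamma)$-module. Choose a basis, and let $\val(x)$ be the least valuation of a coordinate of $x \in \D$. The matrix of $\phi$ is invertible, so $\val(\phi(x))-p\,\val(x)$ is bounded on $\D \setminus \{0\}$. Hence
\[ \deg(x) = -\lim_{k \to +\infty} p^{-k}\val(\phi^k(x)) \]
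exists and differs from $-\val(x)$ by a bounded amount (we put $\deg(0)=-\infty$). It does not depend on the basis, so it is invariant under $\Gamma$ and compatible with sub-$(\phi,\Gamma)$-modules. It is ultrametric, and satisfies $\deg(\phi(x))=p\deg(x)$ and $\deg(fx)=\deg(x)-\val(f)$.

It follows that $\D^+=\{x \in \D \text{ such that } \deg(x) \leq 0\}$ is a lattice stable under $\phi$ and $\Gamma$. The quotient $S(\D)=\D/\D^+$ is an $(F,\Gamma)$-module with $F=\phi$, and $\dim S(\D)[X]=\dim_K \D$. The image $\overline{x}$ of $x$ satisfies $X^mF^k\overline{x}=0$ if and only if $m \geq p^k\deg(x)$. Therefore $\ell(\overline{x})=\max(\deg(x),0)$, and $S(\D)$ is normed.

\begin{proof}[Proof of theorem B]
Let $\D=\D(V)=\D_n(\theta,c)$. The formula for $\phi^n(e)$ gives $\deg(e)=\theta$. If $t$ is the integer such that $0<\theta-t \leq 1$, then the image of $X^te$ in $S(\D)$ is a weight vector of angle $\theta$. The orbit of $\theta$ has $n$ elements, so it is all of $\Theta(S(\D))$ by lemma \ref{angles}. If $\D'$ is a non-zero sub-$(\phi,\Gamma)$-module of $\D$, then $\Theta(S(\D'))$ is a non-empty subset of this orbit. By the same lemma, it is the whole orbit and $\dim \D' \geq n$. Hence $\D$ is irreducible.

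We have just seen that $\D$ determines the orbit of $\theta$. It also determines $c$. Indeed, $(-1)^{n-1}c$ is the first non-zero coefficient of the determinant of the matrix of $\phi$, and a change of basis multiplies this determinant by some $\phi(g)/g$ with $g \in K^\times$, whose first non-zero coefficient is $1$. The map $V \mapsto \D(V)$ is therefore injective.

Finally, let $\D$ be any irreducible $(\phi,\Gamma)$-module. Theorem \ref{periodic} gives a non-zero map $\pi : \D_n(\theta,c) \to \D/\D^+$, where $n \leq \dim \D$ is the least period of $\theta$. View the values of $\pi$ as subsets of $\D$. For each $x$, the sets $X^k\pi(X^{-k}x)$ are nested cosets of the lattices $X^k\D^+$, so they meet in a single point $\tilde{\pi}(x)$. This defines a $K$-linear lift $\tilde{\pi} : \D_n(\theta,c) \to \D$ of $\pi$. The maps $\tilde{\pi}\circ\phi-\phi\circ\tilde{\pi}$ and $\tilde{\pi}\circ[a]-[a]\circ\tilde{\pi}$ are semilinear over $K$ and take their values in a lattice, so they are zero. Thus $\tilde{\pi}$ is a non-zero map of $(\phi,\Gamma)$-modules. It is onto because $\D$ is irreducible, and bijective because $n \leq \dim \D$. By \eqref{dofv}, $\D$ is of the form $\D(V)$.
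\end{proof}

\end{document}
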